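\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[round]{natbib}

\let\epsilon\varepsilon
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\val}{\operatorname{w}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of the tight lower bound for\\
online bounded space hypercube bin packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hypercube bin packing asks for the least number of unit $d$-dimensional
hypercubes that can hold a given list of smaller ones. Kohayakawa,
Miyazawa and Wakabayashi [Discrete Math.\ Theor.\ Comput.\ Sci.~23 (2021)]
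proved that every online bounded space algorithm for this problem has
asymptotic performance ratio at least $d/(10\log d)$ when $d$ is large,
which is the correct order of magnitude. We give a short proof of the bound
$d/(4\log d)$ for every $d\geq2$: push grids of equal hypercubes into
random corners of one bin, and delete the hypercubes that collide.
\end{abstract}

\section{Introduction}

Bin packing is one of the standard test problems for online algorithms,
both on the line and in higher dimensions (see the surveys of
\citet{Coffman} and \citet{Christensen}). This note concerns the version in
which the items are hypercubes and only boundedly many bins are available
at a time. We give a simpler proof of the known tight lower bound for that
version (Theorem~\ref{thm:main}), after recalling the definitions and the
earlier results.

An instance of the \emph{$d$-hypercube bin packing problem} is a list $L$
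of $d$-dimensional hypercubes of side at most $1$, called \emph{items}.
They are to be placed, axis-parallel and with disjoint interiors, in copies
of $[0,1]^d$, called \emph{bins}. The least number of bins that suffices is
denoted by $\opt(L)$. An \emph{online} algorithm places each item
irrevocably before seeing the next one. A bin is \emph{open} from the time
it receives its first item until the algorithm closes it, and a closed bin
receives nothing further. The algorithm has \emph{bounded space} if the
number of open bins never exceeds some $M$ that is independent of $L$.

If an algorithm $\cA$ uses $\cA(L)$ bins on the list $L$, its
\emph{asymptotic performance ratio} is
\[
  \cR_\cA^\infty=\limsup_{n\to\infty}\
  \sup\bigl\{\cA(L)/n:\opt(L)=n\bigr\}.
\]
We write $\rho_d$ for the infimum of $\cR_\cA^\infty$ over all online
bounded space algorithms in dimension $d$. Logarithms are natural unless a
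base is shown.

\citet{LeeLee} showed that $\rho_1=1.691\ldots$. \citet{ES05} found an
optimal algorithm in each higher dimension, and proved that $\rho_d$ is
$\Omega(\log d)$ and $O(d/\log d)$; for estimates in dimensions $2$ to $7$,
see \citet{ES07}. The gap was closed by \citet{KMW18,KMW21}, whose main
theorem states that $\rho_d\geq d/(10\log d)$ for all sufficiently large
$d$. We know of no other proof of that theorem. Their argument first uses a
Chernoff bound for the hypergeometric distribution to find subsets of
$\{1,\dots,d\}$ with small pairwise intersections. A second probabilistic
step turns these sets into a `separated family of gapped codes', and the
codewords are then converted into positions of items in a bin.

Our proof is a simplification of theirs and owes much to it. The item sizes
and the weight function are the same, and so is the passage from one heavy
bin to a bad list, which goes back to \citet{Yao}, \citet{LeeLee} and
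\citet{ES05}. Also due to Kohayakawa, Miyazawa and Wakabayashi are the
observation that a small item touching a wall avoids a grid of larger items
resting on the opposite wall, and the idea of making random choices and
discarding bad positions (an alteration argument; see \citet{AS}).

The new point is to move each grid as a rigid block into an independent
random corner, and to average over the corners and the position of an item
\emph{at the same time}. The coordinates are then independent, so a single
product bounds the probability of a collision. No set system, concentration
inequality or code is needed, and the result holds in every dimension
$d\geq2$ with a better constant.

\section{Notation and homogeneous blocks}

Fix $d\geq2$ and $0<\epsilon\leq d^{-2}$, and write $[k]=\{1,\dots,k\}$.
For $1\leq k<d$, an item of \emph{type $k$} is an open hypercube of side
\[
  s_k=\frac{1+\epsilon}{k+1}.
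\]
(In \citet{KMW21} this item has index $k+1$.)

\begin{fact}\label{fact}
Let $1\leq k<d$.
\begin{enumerate}
\item[\rm(i)] A bin holds at most $k^d$ items of type $k$.
\item[\rm(ii)] We have $ks_k<1$, and $\ell s_\ell+s_k<1$ whenever
$1\leq\ell<k$.
\end{enumerate}
\end{fact}

\begin{proof}
Since $s_k>1/(k+1)$, each item of type $k$ in $[0,1]^d$ contains one of the
$k^d$ points of $\{\frac1{k+1},\dots,\frac k{k+1}\}^d$. This gives (i).
For (ii), the numbers
\[
  \frac{k}{k+1}=1-\frac1{k+1}
  \qquad\text{and}\qquad
  \frac{\ell}{\ell+1}+\frac1{k+1}=1-\frac{k-\ell}{(\ell+1)(k+1)}
\]
are at most $1-d^{-2}$, so they remain below $1$ when multiplied by
$1+\epsilon$.
\end{proof}

\begin{definition}[Blocks and cells]
The \emph{$k$-block at the origin} is the hypercube $(0,ks_k)^d$. It
contains $k^d$ disjoint items of type $k$, called its \emph{cells}: the
cell with \emph{label} $a\in[k]^d$ is
$\prod_{i=1}^d\bigl((a_i-1)s_k,\,a_is_k\bigr)$. The \emph{$k$-block at a
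corner} $c\in\{0,1\}^d$ and its labelled cells are obtained by applying the
reflection $x_i\mapsto1-x_i$ in each coordinate with $c_i=1$.
\end{definition}

By Fact~\ref{fact}(ii), every block lies in the bin. A cell with $a_i=1$
touches the wall $x_i=c_i$.

\section{The central lemma and the main theorem}

Let $\cU$ be a packing of one bin that has $\nu_k$ items of type $k$ for
each $1\leq k<d$, and no other items. Its \emph{weight} is
\[
  \val(\cU)=\sum_{k=1}^{d-1}\frac{\nu_k}{k^d}.
\]
A complete block has weight $1$. The following lemma, proved in
Section~\ref{sec:proof}, comes from fitting most of each of about
$d/(2\log d)$ blocks into the same bin.

\begin{lemma}[Central lemma]\label{lem:central}
For every $d\geq2$ and $0<\epsilon\leq d^{-2}$, there is such a packing
$\cU$ with $\val(\cU)\geq d/(4\log d)$.
\end{lemma}

The theorem follows by the usual argument, which we give in full.

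\begin{theorem}[Main theorem]\label{thm:main}
For every $d\geq2$, we have $\rho_d\geq d/(4\log d)$.
\end{theorem}

\begin{proof}
Take $\cU$ from Lemma~\ref{lem:central}, and let $\cA$ be an online
algorithm that keeps at most $M$ bins open. Let $L_N$ consist of the items
of $N$ copies of $\cU$, sorted by type. Then $\opt(L_N)\leq N$, and
$\opt(L_N)\to\infty$ as $N\to\infty$ because the total volume tends to
infinity.

By Fact~\ref{fact}(i), $\cA$ puts the items of type $k$ into at least
$N\nu_k/k^d$ bins. At most $M$ of these were open before the first such item
arrived, and the others are new. Summing over $k$ gives
$\cA(L_N)\geq N\val(\cU)-Md$. Hence
\[
  \frac{\cA(L_N)}{\opt(L_N)}\geq\val(\cU)-\frac{Md}{N},
\]
and letting $N\to\infty$ yields $\cR_\cA^\infty\geq\val(\cU)$.
\end{proof}

\section{Proof of Lemma~\ref{lem:central}}\label{sec:proof}

Let $S=\lfloor d/(2\log d)\rfloor$, so that $1\leq S<d$. For each
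$k\in[S]$, let $B_k$ be the $k$-block at a corner $c^k\in\{0,1\}^d$, the
corners being chosen independently and uniformly at random. Delete every
cell of $B_k$ that meets some $B_\ell$ with $\ell<k$. The surviving cells
are pairwise disjoint, and so form a packing $\cU$.

Fix $k\in[S]$, and let $Q$ be the cell of $B_k$ whose label $a\in[k]^d$ is
chosen uniformly, independently of the corners. Let $\ell<k$, and suppose
that for some coordinate $i$ we have
\begin{equation}\label{eq:sep}
  a_i=1\qquad\text{and}\qquad c^k_i\neq c^\ell_i.
\end{equation}
Then the projections of $Q$ and $B_\ell$ on the $i$th axis are intervals of
lengths $s_k$ and $\ell s_\ell$ at opposite ends of $[0,1]$. By
Fact~\ref{fact}(ii) they are disjoint, so $Q$ misses $B_\ell$ (see
Figure~\ref{fig}).

The events \eqref{eq:sep} for $i=1,\dots,d$ are independent, and each has
probability $1/(2k)$. Therefore $Q$ meets $B_\ell$ with probability at most
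\[
  \Bigl(1-\frac1{2k}\Bigr)^d\leq e^{-d/(2S)}\leq\frac1d.
\]
By the union bound over $\ell<k$, the cell $Q$ survives with probability at
least $1-(k-1)/d$. This survival probability equals $\EE\,\nu_k/k^d$.
Since $S<d$, it follows that
\begin{equation}\label{eq:sum}
  \EE\val(\cU)\geq\sum_{k=1}^S\Bigl(1-\frac{k-1}{d}\Bigr)
  =S-\frac{S(S-1)}{2d}\geq\frac{S+1}{2}>\frac{d}{4\log d}.
\end{equation}
Some choice of corners gives a packing at least as heavy as the average.
\qed

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=3.6]
  \fill[black!20] (0,0) rectangle (0.667,0.667);
  \foreach \x in {0.25,0.5} \draw[dashed] (\x,0) -- (\x,0.75);
  \foreach \y in {0.25,0.5,0.75} \draw[dashed] (0.25,\y) -- (0.75,\y);
  \foreach \y in {0,0.25,0.5}
    \draw[very thick] (0.75,\y) rectangle +(0.25,0.25);
  \draw (0,0) rectangle (1,1);
  \draw[->] (1,0) -- (1.15,0) node[right] {$x_i$};
  \node at (0.125,0.333) {$B_2$};
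  \node at (0.625,0.83) {$B_3$};
\end{tikzpicture}
\caption{A two-dimensional projection of $B_2$ (shaded) and $B_3$ (the
grid), with $c^2_i\neq c^3_i$. The cells of $B_3$ with $a_i=1$ (bold) miss
$B_2$.}
\label{fig}
\end{figure}

\section{Concluding remarks}

We record two variations, neither of which is needed for
Theorem~\ref{thm:main}. Both use the fact that its proof gives
$\rho_d\geq\val(\cU)$ for every packing $\cU$.

First, the corners can be given explicitly, by the classical Hadamard code.
Let $d\geq9$ and $S=\lfloor d/(4\log d)\rfloor\geq1$. Choose $r$ with
$d/2<2^r\leq d$, and index $2^r$ of the coordinates by the vectors
$x\in\mathbb{F}_2^r$. Take distinct $u_1,\dots,u_S\in\mathbb{F}_2^r$, set
$c^k_x=\langle u_k,x\rangle$, and set the remaining coordinates of $c^k$
to $0$. Any two of these corners differ in $2^{r-1}>d/4$ coordinates. By
the criterion \eqref{eq:sep}, the proportion of cells of $B_k$ that meet a
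given earlier block is at most $(1-1/k)^{d/4}\leq1/d$. The sum in
\eqref{eq:sum} now gives an explicit packing of weight at least
$(S+1)/2>d/(8\log d)$, which is still enough for the theorem of
\citet{KMW21}.

Second, the random construction yields
\begin{equation}\label{eq:log2}
  \rho_d\geq(1-o(1))\frac{d}{\log_2d}\qquad(d\to\infty).
\end{equation}
To see this, fix $0<\delta<1$ and take
$S=\lfloor(1-\delta)d/\log_2d\rfloor$. For $k\leq S$, the number $t$ of
entries of the random label $a$ that equal $1$ is binomial, with mean
$\mu=d/k\geq(\log_2d)/(1-\delta)$ and variance at most $\mu$. By
Chebyshev's inequality, $t<\log_2d$ with probability at most
$1/(\delta^2\log_2d)$. For a fixed label with $t\geq\log_2d$, the
criterion \eqref{eq:sep} shows that the cell is deleted with probability at
most $S2^{-t}\leq1/\log_2d$. Hence $\EE\val(\cU)\geq(1-o(1))S$, and
\eqref{eq:log2} follows because $\delta$ is arbitrary. We do not know
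whether \eqref{eq:log2} is asymptotically an equality.

\end{document}
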